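\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\AV}{\operatorname{AV}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\GKD}{\operatorname{GKdim}}
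\newcommand{\IP}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The width formula for associated varieties]{An elementary proof of the width formula for associated varieties of highest weight Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai, Hunziker, Xie and Zierau showed that the associated variety of a highest weight Harish-Chandra module can be read off from the width of a poset of noncompact roots. We give a short proof of their theorem for all Cartan types and all infinitesimal characters. The main tools are the Casimir element and one tensor product with a finite-dimensional module. No cells, Springer representations or insertion algorithms are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Highest weight Harish-Chandra modules}
Let $G_\R$ be a connected simple Lie group of Hermitian type, with finite center and real rank $r$, and let $K$ be the complexification of a maximal compact subgroup. The complexified Lie algebra decomposes as $\fg=\fp^-\oplus\fk\oplus\fp^+$, where $\fq=\fk\oplus\fp^+$ is parabolic with abelian nilradical $\fp^+$. Fix a Cartan subalgebra $\fh\subseteq\fk$, with root system $\Delta$, and a positive system $\Delta^+=\Delta^+(\fk)\cup\Delta(\fp^+)$, with half sum $\rho$.

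Write $\Lambda^+(\fk)$ for the set of weights in the real span of $\Delta$ that are dominant integral for $\fk$. For $\lambda\in\Lambda^+(\fk)$, let $F(\lambda)$ be the simple $\fk$-module of highest weight $\lambda$, on which we let $\fp^+$ act by zero. The generalized Verma module
\[
N(\lambda)=\cU(\fg)\otimes_{\cU(\fq)}F(\lambda)
\]
has a unique simple quotient $L(\lambda)$. Every irreducible highest weight Harish-Chandra module is of this form.

\subsection{Associated varieties}
The group $K$ has $r+1$ orbits on $\fp^+$, which can be numbered so that
\[
\{0\}=\overline{\cO_0}\subsetneq\overline{\cO_1}\subsetneq\dots\subsetneq\overline{\cO_r}=\fp^+ .
\]
The associated variety \cite{Vog91} of $L(\lambda)$ is a closed $K$-stable subset of $\fp^+$. Hence
\[
\AV(L(\lambda))=\overline{\cO_{k(\lambda)}}
\]
for a unique integer $k(\lambda)$, and the problem is to compute this integer.

\subsection{Statement of the main result}
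For roots $\alpha,\beta$ we write $\alpha\le\beta$ if $\beta-\alpha$ is a sum of positive roots, possibly empty. A weight $\lambda\in\Lambda^+(\fk)$ is \emph{half-integral} if $2\lambda$ is integral and $\lambda$ is not.

\begin{definition}[\cite{BHXZ}]
The \emph{diagram} of $\lambda\in\Lambda^+(\fk)$ is the poset
\[
Y_\lambda=\{\alpha\in\Delta(\fp^+)\mid \IP{\lambda+\rho}{\alpha^\vee}\in\Z_{\le0}\}.
\]
Its \emph{width} is the largest size of an \emph{antichain} in it, that is, of a set of pairwise incomparable roots.
\end{definition}

Our aim is a new proof of the following theorem of Bai, Hunziker, Xie and Zierau.

\begin{thm}[{\cite[Thm.~1.2]{BHXZ}}]\label{thm:main}
Let $\lambda\in\Lambda^+(\fk)$ and $m=\wid(Y_\lambda)$.
\begin{enumerate}
\item[(a)] For $\Delta$ simply laced and $\lambda$ integral, $k(\lambda)=m$.
\item[(b)] For $\Delta$ non-simply laced and $\lambda$ integral, either $m<\frac{r+1}2$ and $k(\lambda)=2m$, or $m=\frac{r+1}2$ and $k(\lambda)=r$.
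\item[(c)] For $\Delta$ non-simply laced and $\lambda$ half-integral, either $m<\frac r2$ and $k(\lambda)=2m+1$, or $m=\frac r2$ and $k(\lambda)=r$.
\item[(d)] For every other $\lambda$, $k(\lambda)=r$.
\end{enumerate}
\end{thm}

\begin{example}\label{ex:sunn}
Take $G_\R=SU(n,n)$ and $\lambda$ integral, and write $\lambda+\rho=(a_1,\dots,a_n\mid b_1,\dots,b_n)$. The only antichain of size $n$ in $\Delta(\fp^+)$ is $\{\eps_i-\eps_{n+i}\mid 1\le i\le n\}$. So the theorem says that $\AV(L(\lambda))=\fp^+$ exactly when $a_i\le b_i$ for all $i$. Two features of this example guide the proof. First, $\AV(L(\lambda))=\fp^+$ means that no power of the determinant, regarded as an element of $S(\fp^-)$, kills $L(\lambda)$. Second, the antichain consists of the positive roots negated by the Weyl group element that exchanges the two blocks of coordinates.
\end{example}

\subsection{Gelfand--Kirillov dimension}
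Since $\GKD L(\lambda)=\dim\cO_{k(\lambda)}$, the second theorem of \cite{BHXZ} is a consequence of the first. The roots integral for $\lambda$ form a root system $\Delta_\lambda\supseteq\Delta(\fk)$, whose Lie algebra has a decomposition $\fp'^-\oplus\fk'\oplus\fp'^+$ with $\Delta(\fp'^+)=\Delta_\lambda\cap\Delta(\fp^+)$. Let $\cO'_0,\cO'_1,\dots$ be the corresponding chain of orbits in $\fp'^+$, and put $\delta=\dim\fp^+-\dim\fp'^+$.

\begin{thm}[{\cite[Thm.~1.4]{BHXZ}}]\label{thm:GK}
If $\lambda\in\Lambda^+(\fk)$ is not integral and $m=\wid(Y_\lambda)$, then $\GKD L(\lambda)=\delta+\dim\cO'_m$.
\end{thm}

\subsection{About the proofs}
Let the \emph{rank} of an antichain be its number of elements, with short roots counted twice, and let $\zeta$ be the fundamental weight of the noncompact simple root. For $1\le j\le r$, Section~\ref{sec:roots} constructs a subalgebra $\fg_j$ of tube type, a number $d_j\in\frac12\Z$, and an antichain $A_j$ of rank $j$. The antichain is obtained from an involution, as in Example~\ref{ex:sunn}. After some preparation in Section~\ref{sec:av}, we prove three statements about $k=k(\lambda)$ in Section~\ref{sec:proof}.
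\begin{enumerate}
\item[(I)] Every antichain in $Y_\lambda$ has rank at most $k$.
\item[(II)] If $k<r$, then $\lambda+d_{k+1}\zeta$ is integral.
\item[(III)] If $1\le j\le k$ and $\lambda+d_j\zeta$ is integral, then $A_j\subseteq Y_\lambda$.
\end{enumerate}
Each part of Theorem~\ref{thm:main} follows from these in a few lines. For (I), the Casimir element shows that an explicit linear form on $N(\lambda)$ descends to $L(\lambda)$. For (II) and (III), we pass to $\fg_j$ and write the simple module as a quotient of $N\otimes E$, with $N$ a scalar generalized Verma module and $E$ finite-dimensional. We then follow the powers of the determinant in $N$.

The proofs of (I)--(III) do not use the classification, and they make no distinction between regular, singular and nonintegral weights. Beyond basic highest weight theory, they rely on the four classical facts stated in \S\ref{ssec:facts}. In the proof of Theorem~\ref{thm:main}, individual root systems appear only in Lemma~\ref{lem:parity}, which records two evident properties of types $B$ and $C$.

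\subsection{Connections with other work}
Two proofs of Theorem~\ref{thm:main} are given in \cite{BHXZ}. The first translates to infinitesimal character $\rho$, counts the order ideals of each width in each of the seven families, and compares these numbers with dimensions of Springer representations through the theory of cells. It also needs the cells of type $C$ from \cite{BZ17} and, for half-integral weights, Lusztig's $a$-function. The second proof starts from the type-by-type computation of $k(\lambda)$ in \cite{BX19,BXX23}, which rests on the $a$-function and the Robinson--Schensted algorithm. Widths also occur in Shi's formula for the $a$-function of a fully commutative element \cite{Shi05}. For unitary modules, $k(\lambda)$ was found earlier in \cite{Jos92,BH15}. None of these results is used here.

Several of our ingredients are known. Distinguished antichains, defined by height, appear in \cite[Appendix]{BHXZ}. Bai and Hunziker \cite{BH24} deduce from Theorem~\ref{thm:main} a formula in terms of them that is close to (I)--(III); we argue in the opposite direction. For infinitesimal character $\rho$, Proposition~\ref{prop:lower} is a case of the inclusion of an orbital variety in the associated variety \cite{Jos84,BB85}, which also supplies the lower bound in \cite{BHXZ}. Our proof of it combines a Casimir comparison of the kind used in \cite{EHW83} with evaluation at a point of $\fp^+$, as in \cite{Yam01}. The study of $L(\lambda)$ as an $S(\fp^-)$-module in Lemma~\ref{lem:dichotomy} follows Joseph \cite{Jos92}. The subalgebras $\fg_j$, their determinants and the singular vectors of Lemma~\ref{lem:scalar} belong to the classical theory of scalar modules \cite{Wal79,FK90}. We include proofs of everything that we take from this list. The step that we have not seen elsewhere is Proposition~\ref{prop:upper}, which replaces the counting argument.

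\section{Antichains of positive noncompact roots}\label{sec:roots}

\subsection{Notation and classical facts}\label{ssec:facts}
Normalize the invariant form on $\fg$ so that long roots satisfy $|\alpha|^2=2$, and use it to identify $\fh$ with $\fh^*$. If $\Delta$ is simply laced, all roots count as long. Otherwise the short roots satisfy $|\alpha|^2=1$. Choose root vectors with $\IP{X_\alpha}{X_{-\alpha}}=1$, so that $[X_\alpha,X_{-\alpha}]=\alpha$. The form identifies
\[
S:=\cU(\fp^-)=S(\fp^-)=\C[\fp^+],
\]
and the $X_{-\alpha}$, $\alpha\in\Delta(\fp^+)$, are the coordinates dual to the basis $X_\alpha$. We write $\partial_X$ for the derivative in the direction $X\in\fp^+$. The sum of two roots of $\fp^+$ is never a root, so
\begin{equation}\label{eq:acute}
\IP\alpha\beta\ge0\qquad\text{for all }\alpha,\beta\in\Delta(\fp^+).
\end{equation}

Let $\gamma_1$ be the noncompact simple root. Following Harish-Chandra, let $\gamma_{i+1}$ be the lowest root of $\fp^+$ strongly orthogonal to $\gamma_1,\dots,\gamma_i$, as long as there is one. Put
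\[
\Gamma_j=\gamma_1+\dots+\gamma_j,\qquad e_j=X_{\gamma_1}+\dots+X_{\gamma_j},\qquad e_0=0 .
\]
We use the following facts.
\begin{enumerate}
\item[(F1)] There are $r$ roots $\gamma_i$, they are long, and $\cO_j=K\cdot e_j$ \cite{Moo64,RRS92}.
\item[(F2)] As a $\fk$-module, $S$ is the direct sum of the $F(-n_1\gamma_1-\dots-n_r\gamma_r)$ over all integers $n_1\ge\dots\ge n_r\ge0$, each occurring once \cite{Sch69}.
\item[(F3)] Two $\mathfrak{sl}_2$-triples in $\fg$ with the same nilpositive element are conjugate under the adjoint group \cite[Thm.~3.4.10]{CM93}.
\item[(F4)] An element of a Weyl group that fixes a subspace pointwise is a product of reflections in roots orthogonal to that subspace \cite[\S1.12]{Hum90}.
\end{enumerate}
Since $\gamma_1$ is long, its fundamental weight $\zeta$ satisfies $\IP\zeta\alpha=1$ for all $\alpha\in\Delta(\fp^+)$. For $\lambda\in\Lambda^+(\fk)$ and $t\in\R$, the weight $\lambda+t\zeta$ is integral if and only if $\IP\lambda{\gamma_1}+t\in\Z$.

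\subsection{The rank of an antichain}
For an antichain $A\subseteq\Delta(\fp^+)$, put
\[
\rk A=\sum_{\alpha\in A}\frac2{|\alpha|^2},\qquad e_A=\sum_{\alpha\in A}X_\alpha .
\]

\begin{lemma}\label{lem:rank}
The roots of an antichain $A$ are strongly orthogonal, and $e_A\in\cO_{\rk A}$.
\end{lemma}

\begin{proof}
The difference of two incomparable roots is not a root, and neither is the sum of two roots of $\fp^+$. This proves the first claim. It follows that $e_A$ lies in an $\mathfrak{sl}_2$-triple with neutral element $\sum_{\alpha\in A}\alpha^\vee$, of squared length $2\rk A$. Likewise $e_j$ lies in a triple with neutral element $\Gamma_j$, of squared length $2j$. If $e_A\in K\cdot e_j$, then (F3) gives $j=\rk A$.
\end{proof}

\subsection{Subalgebras of tube type}
Fix $1\le j\le r$ and set $\xi=2\zeta-\Gamma_j$. This weight is $\fk$-dominant by (F2), and it is orthogonal to $\gamma_1,\dots,\gamma_j$. In particular it is dominant. The simple roots orthogonal to $\xi$ form a subdiagram of the Dynkin diagram. Let
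\[
\fg_j=\fp_j^-\oplus\fk_j\oplus\fp_j^+
\]
be the simple subalgebra belonging to the connected component of $\gamma_1$ in this subdiagram. The support of a root of $\fp^+$ is connected and contains $\gamma_1$, so
\begin{equation}\label{eq:pj}
\Delta(\fp_j^+)=\{\alpha\in\Delta(\fp^+)\mid\IP\xi\alpha=0\}\supseteq\{\gamma_1,\dots,\gamma_j\}.
\end{equation}

We write $\fq_j$, $S_j$, $F_j(\mu)$, $N_j(\mu)$ for the analogues of $\fq$, $S$, $F(\mu)$, $N(\mu)$ for $\fg_j$. We write $\lambda_j$, $\zeta_j$, $\rho_j$ for the restrictions of $\lambda$, $\zeta$, $\rho$ to $\fh\cap\fg_j$, that is, for their orthogonal projections to the span of the roots of $\fg_j$. The simple roots of $\fg_j$ are simple in $\fg$, so $\rho_j$ is the half sum of the positive roots of $\fg_j$. If $\rho(\fk_j)$ denotes the half sum of $\Delta^+(\fk_j)$, then
\begin{equation}\label{eq:tube}
2\zeta_j=\Gamma_j,\qquad|\zeta_j|^2=\frac j2,\qquad\rho_j=\rho(\fk_j)+d_j\zeta_j,\quad\text{where }d_j:=\frac{\dim\fp_j^+}{j}.
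\end{equation}
The first two formulas hold because $\xi$ projects to zero. For the third, the half sum of $\Delta(\fp_j^+)$ is orthogonal to $\Delta(\fk_j)$, hence is a multiple of $\zeta_j$, and pairing with $\zeta_j$ gives the coefficient.

Let $f_j$ be a highest weight vector of the summand $F(-\Gamma_j)$ of $S$. It is homogeneous of degree $j$. For $SU(p,q)$ it is a $j\times j$ minor, and in general it serves as the determinant on $\fp_j^+$. Put $g_j=\partial_{X_{\gamma_j}}f_j$.

\begin{lemma}\label{lem:det}
The polynomial $f_j$ lies in $S_j$ and spans a one-dimensional $\fk_j$-module of weight $-2\zeta_j$. It vanishes on $\overline{\cO_{j-1}}$, whereas $f_j(e_j)\ne0$ and $g_j(e_{j-1})\ne0$.
\end{lemma}

\begin{proof}
The weight of $f_j$ is orthogonal to the dominant weight $\xi$, so $f_j\in S_j$ by \eqref{eq:pj}. It is a $\fk_j$-highest weight vector whose weight $-2\zeta_j$ is orthogonal to $\Delta(\fk_j)$. Hence $\C f_j$ is $\fk_j$-stable.

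A monomial $\prod_{i<j}X_{-\gamma_i}^{n_i}$ of degree $j$ has some $n_i\ge2$. Its weight has squared length $2\sum n_i^2>2j=|\Gamma_j|^2$ and so is not a weight of $F(-\Gamma_j)$. Therefore the whole $K$-module $F(-\Gamma_j)$ vanishes at $e_{j-1}$, and hence on $\overline{\cO_{j-1}}$.

The element $e_j$ lies in an $\mathfrak{sl}_2$-triple of $\fg_j$ with neutral element $2\zeta_j$, so $[\fk_j,e_j]=\fp_j^+$. Its orbit under the connected group with Lie algebra $\fk_j$ is thus open in $\fp_j^+$, and the nonzero semi-invariant $f_j$ cannot vanish at $e_j$. Finally, the weight of $f_j$ forces $f_j(\sum_{i\le j}x_iX_{\gamma_i})=f_j(e_j)\,x_1\cdots x_j$, which gives $g_j(e_{j-1})=f_j(e_j)$.
\end{proof}

\subsection{Distinguished antichains}
Let $w_0$ and $w_c$ be the longest elements of the Weyl groups of $\fg_j$ and $\fk_j$, and let $\sigma=w_0w_c$. The antidominant weight $-\zeta_j$ equals $s_{\gamma_1}\cdots s_{\gamma_j}\zeta_j$, so $w_0\zeta_j=-\zeta_j$. Hence $w_0$ preserves $\Delta(\fk_j)$, and $\sigma$ preserves $\Delta^+(\fk_j)$. With \eqref{eq:tube} this gives
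\begin{equation}\label{eq:sigma}
\sigma\zeta_j=-\zeta_j,\qquad\sigma\rho(\fk_j)=\rho(\fk_j),\qquad\sigma\rho_j=\rho_j-2d_j\zeta_j .
\end{equation}
In particular $\sigma^2$ fixes $\rho_j$, so $\sigma^2=1$. Define
\[
A_j=\{\alpha\in\Delta(\fp_j^+)\mid\sigma\alpha=-\alpha\}.
\]

\begin{lemma}\label{lem:Aj}
The set $A_j$ is an antichain of rank $j$, and $\IP\rho\alpha=d_j$ for all $\alpha\in A_j$.
\end{lemma}

\begin{proof}
A root $\alpha\in A_j$ is orthogonal to the $\sigma$-fixed vector $\rho(\fk_j)$, so $\IP\rho\alpha=d_j$. Distinct comparable roots have different pairings with $\rho$. Thus $A_j$ is an antichain, and its elements are orthogonal by Lemma~\ref{lem:rank}.

By (F4), $\sigma$ is a product of reflections in roots that it negates, so these roots span its $(-1)$-eigenspace. None of them is compact, because $\sigma$ preserves $\Delta^+(\fk_j)$. Hence $A_j$ is an orthogonal basis of the eigenspace. Expanding $\zeta_j$ in this basis gives
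\[
j=2|\zeta_j|^2=2\sum_{\alpha\in A_j}\frac{\IP{\zeta_j}\alpha^2}{|\alpha|^2}=\rk A_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:parity}
If $\Delta$ is simply laced, every $d_j$ is an integer. Otherwise $d_j\in\Z$ for odd $j$, $d_j\in\frac12+\Z$ for even $j$, and an antichain in $\Delta(\fp^+)$ contains at most one long root.
\end{lemma}

\begin{proof}
In the simply laced case $d_j=\IP\rho{\alpha^\vee}$ for any $\alpha\in A_j$. For $\mathfrak{sp}(2n,\R)$, the long roots $2\eps_i$ of $\fp^+$ form a chain, and $\fp_j^+$ is the space of symmetric $j\times j$ matrices, so $d_j=\frac{j+1}2$. For $\mathfrak{so}(2,2n-1)$, all of $\Delta(\fp^+)$ is a chain. Here $r=2$, $\fp_1^+=\C X_{\gamma_1}$ and $\fp_2^+=\fp^+$, so $d_1=1$ and $d_2=n-\frac12$.
\end{proof}

\section{Associated varieties and generalized Verma modules}\label{sec:av}

\subsection{The associated variety as a support}
The module $N(\lambda)=S\otimes F(\lambda)$ is graded by polynomial degree. The graded pieces are the eigenspaces of $\zeta\in\fh$, so all submodules and quotients are graded. The corresponding increasing filtration of $L(\lambda)$ is good and $\fq$-stable. Its associated graded module is the $S$-module $L(\lambda)$, with $\fq$ acting by zero. The definition of the associated variety therefore reads
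\begin{equation}\label{eq:support}
\AV(L(\lambda))=\{e\in\fp^+\mid p(e)=0\text{ for all }p\in S\text{ with }pL(\lambda)=0\}.
\end{equation}

\begin{lemma}\label{lem:dichotomy}
Let $p\in S$.
\begin{enumerate}
\item[(1)] If $p$ vanishes on $\AV(L(\lambda))$, it acts nilpotently on $L(\lambda)$. Otherwise it acts injectively.
\item[(2)] If $p$ acts nilpotently (resp.\ injectively) on a $\fg$-module $M$, it does so on $M\otimes E$ for every finite-dimensional $\fg$-module $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim is the Nullstellensatz. In $\cU(\fg)$ we have $[p,\fg]\subseteq S\fk+S$ and $[p,S\fk+S]\subseteq S$, so $(\ad p)^3\fg=0$. Hence $p^{n+2}\fg\subseteq\cU(\fg)p^n$, and the vectors killed by a power of $p$ form a submodule of $L(\lambda)$. If $p$ is not injective, this submodule is all of $L(\lambda)$. Then some $p^n$ kills the finite-dimensional space $F(\lambda)$, and hence $L(\lambda)=S\cdot F(\lambda)$. So $p$ vanishes on $\AV(L(\lambda))$.

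(2) Choose a complete flag $(E_i)$ in $E$ with $\fp^-E_i\subseteq E_{i-1}$. The $S$-submodules $M\otimes E_i$ form a finite filtration of $M\otimes E$ whose successive quotients are isomorphic to $M$.
\end{proof}

\subsection{The Casimir element}
With sums running over $\beta\in\Delta(\fp^+)$, the Casimir elements of $\fg$ and $\fk$ are related by $\Omega_\fg=\Omega_\fk+\sum\beta+2\sum X_{-\beta}X_\beta$. The element $\Omega_\fg$ acts on $N(\lambda)$ by $|\lambda+\rho|^2-|\rho|^2$, and $\Omega_\fk+\sum\beta$ acts on $F(\mu)$ by $|\mu+\rho|^2-|\rho|^2$. So if $u$ lies in a $\fk$-submodule of $N(\lambda)$ isomorphic to $F(\mu)$, then
\begin{equation}\label{eq:casimir}
2\sum_{\beta\in\Delta(\fp^+)}X_{-\beta}X_\beta\,u=\bigl(|\lambda+\rho|^2-|\mu+\rho|^2\bigr)u .
\end{equation}
We first apply this identity to $\fg_j$.

\begin{lemma}\label{lem:scalar}
Let $t\in\R$ and let $v$ be a highest weight vector generating $N_j(t\zeta_j)$. For $n\ge1$ and $X\in\fp_j^+$,
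\[
X\,f_j^nv=(t+d_j-n)\,(\partial_Xf_j^n)\,v .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:det}, $\C f_j^nv$ is a $\fk_j$-module of weight $(t-2n)\zeta_j$. Sending $X\otimes f_j^nv$ to $Xf_j^nv$ and to $(\partial_Xf_j^n)v$ defines two $\fk_j$-homomorphisms from the simple module $\fp_j^+\otimes\C f_j^nv$ to $N_j(t\zeta_j)$. The second is nonzero, and the target is multiplicity free by (F2) for $\fg_j$. Hence $Xf_j^nv=b\,(\partial_Xf_j^n)v$ for a constant $b$. Euler's identity gives $\sum_\beta X_{-\beta}\partial_{X_\beta}f_j^n=njf_j^n$. Now \eqref{eq:casimir} and \eqref{eq:tube} yield
\[
2njb=\frac j2\bigl((t+d_j)^2-(t+d_j-2n)^2\bigr)=2nj\,(t+d_j-n).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:GK}}\label{sec:proof}

Fix $\lambda\in\Lambda^+(\fk)$ and a highest weight vector $v_\lambda\in F(\lambda)$. Write $k=k(\lambda)$ and $m=\wid(Y_\lambda)$. The next two propositions contain statements (I)--(III) of the introduction.

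\subsection{The lower bound}

\begin{prop}\label{prop:lower}
Every $e\in\bigoplus_{\alpha\in Y_\lambda}\C X_\alpha$ lies in $\AV(L(\lambda))$. In particular, $\rk A\le k$ for every antichain $A\subseteq Y_\lambda$.
\end{prop}

\begin{proof}
Let $\ell_0$ be the linear form on $F(\lambda)$ that is $1$ on $v_\lambda$ and $0$ on the other weight spaces. Define a linear form on $N(\lambda)=S\otimes F(\lambda)$ by $\ell(p\otimes x)=p(e)\ell_0(x)$. Then $\ell(pu)=p(e)\ell(u)$ for all $p\in S$ and $u\in N(\lambda)$. We claim that $\ell$ vanishes on the kernel $J$ of $N(\lambda)\to L(\lambda)$.

If not, let $n$ be the least degree with $\ell(J_n)\ne0$. Since $J_0=0$, we have $n\ge1$. Choose a simple $\fk$-submodule $F(\mu)\subseteq J_n$ and a weight vector $u$ in it with $\ell(u)\ne0$. For $\beta\in\Delta(\fp^+)$ we have $X_\beta u\in J_{n-1}$, so $\ell(X_{-\beta}X_\beta u)=X_{-\beta}(e)\,\ell(X_\beta u)=0$. Applying $\ell$ to \eqref{eq:casimir} gives
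\[
|\mu+\rho|=|\lambda+\rho| .
\]
On the other hand, since $\ell(u)\neq0$, the weight of $u$ is $\eta=\lambda-\nu$ with $\nu$ a sum of $n$ roots from $Y_\lambda$. Thus $\nu\ne0$ and $\IP{\lambda+\rho}\nu\le0$. As a weight of $F(\mu)$, $\eta$ satisfies $|\eta|\le|\mu|$ and $\IP\eta\rho\le\IP\mu\rho$. Therefore
\[
|\mu+\rho|^2\ge|\eta+\rho|^2=|\lambda+\rho|^2-2\IP{\lambda+\rho}\nu+|\nu|^2>|\lambda+\rho|^2 .
\]
This contradiction proves the claim.

If $p\in S$ kills $L(\lambda)$, then $pv_\lambda\in J$, so $p(e)=\ell(pv_\lambda)=0$. By \eqref{eq:support}, $e\in\AV(L(\lambda))$. For the last assertion, take $e=e_A$ and use Lemma~\ref{lem:rank}.
\end{proof}

\subsection{Integrality and the upper bound}

\begin{prop}\label{prop:upper}
Let $1\le j\le r$.
\begin{enumerate}
\item[(1)] If $j=k+1$, then $\lambda+d_j\zeta$ is integral.
\item[(2)] If $j\le k$ and $\lambda+d_j\zeta$ is integral, then $A_j\subseteq Y_\lambda$.
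\end{enumerate}
\end{prop}

\begin{proof}
The $\fg_j$-module $L=\cU(\fg_j)v_\lambda\subseteq L(\lambda)$ is simple. Indeed, a positive simple root vector outside $\fg_j$ commutes with the negative simple root vectors of $\fg_j$, and so kills $L$. A $\fg_j$-singular vector of $L$ is thus $\fg$-singular, and hence is a multiple of $v_\lambda$. So $L$ is the simple quotient of $N_j(\lambda_j)$.

Choose $t\in\R$ such that $\lambda-t\zeta$ is integral, and so large that $t>0$ and $w_c\lambda_j-t\zeta_j$ is antidominant for $\fg_j$. Let $E$ be the finite-dimensional simple $\fg_j$-module of lowest weight $w_c\lambda_j-t\zeta_j$. Its highest weight is $w_0(w_c\lambda_j-t\zeta_j)=\sigma\lambda_j+t\zeta_j$, and $E/\fp_j^+E\simeq F_j(\lambda_j-t\zeta_j)$. Hence there is a surjective $\fq_j$-homomorphism from $\C_{t\zeta_j}\otimes E$ to $F_j(\lambda_j)\subseteq L$. Put $N=N_j(t\zeta_j)=S_jv$. The tensor identity
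\begin{equation}\label{eq:tensor}
N_j(s\zeta_j)\otimes E\simeq\cU(\fg_j)\otimes_{\cU(\fq_j)}(\C_{s\zeta_j}\otimes E)\qquad(s\in\R)
\end{equation}
now gives a surjective $\fg_j$-homomorphism
\[
\phi\colon N\otimes E\longrightarrow L .
\]

(1) Here $\AV(L(\lambda))=\overline{\cO_{j-1}}$. By Lemmas \ref{lem:det} and \ref{lem:dichotomy}(1), $f_j$ acts nilpotently and $g_j$ acts injectively on $L$. By Lemma~\ref{lem:dichotomy}(2) for $\fg_j$, the same holds on $L\otimes E^*$. The map $\psi\colon N\to L\otimes E^*$ adjoint to $\phi$ is nonzero, so $\psi(v)\ne0$. Let $n\ge1$ be least with $f_j^n\psi(v)=0$. Lemma~\ref{lem:scalar} gives
\[
0=X_{\gamma_j}f_j^n\psi(v)=n\,(t+d_j-n)\,g_jf_j^{n-1}\psi(v).
\]
Since $g_jf_j^{n-1}\psi(v)\ne0$, we get $t+d_j=n$. Hence $\lambda+d_j\zeta=(\lambda-t\zeta)+n\zeta$ is integral.

(2) This time $n:=t+d_j$ is a positive integer by hypothesis. By Lemma~\ref{lem:scalar}, $\fp_j^+$ kills $f_j^nv$, so $N'=f_j^nN$ is a submodule isomorphic to $N_j((t-2n)\zeta_j)$. The element $f_j$ acts nilpotently on $N/N'$, and hence on $(N/N')\otimes E$. It acts injectively on $L$, because $e_j\in\AV(L(\lambda))$ and $f_j(e_j)\ne0$. So $\phi$ cannot factor through $(N/N')\otimes E$. As $L$ is simple, it follows that
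\[
\phi(N'\otimes E)=L .
\]
Take $\fp_j^-$-coinvariants and use \eqref{eq:tensor}. We find that $F_j(\lambda_j)=L/\fp_j^-L$ is a quotient of the $\fk_j$-module $\C_{(t-2n)\zeta_j}\otimes E$. In turn, $E$ is a quotient of $N_j(\sigma\lambda_j+t\zeta_j)$. Since $2t-2n=-2d_j$, we conclude that
\[
F_j(\lambda_j)\quad\text{occurs in}\quad S_j\otimes F_j(\sigma\lambda_j-2d_j\zeta_j).
\]
Every highest weight in $S_j\otimes F_j(\mu)$ is the sum of $\mu$ and a weight of $S_j$. In view of \eqref{eq:sigma}, this shows that
\[
\nu:=\sigma\lambda_j-2d_j\zeta_j-\lambda_j=\sigma(\lambda_j+\rho_j)-(\lambda_j+\rho_j)
\]
is a sum of roots of $\fp_j^+$, possibly empty. For $\alpha\in A_j$ we have $\sigma\alpha=-\alpha$, so \eqref{eq:acute} gives
\[
0\le\IP\nu\alpha=-2\IP{\lambda+\rho}\alpha .
\]
Finally, by Lemma~\ref{lem:Aj}, $\IP{\lambda+\rho}{\alpha^\vee}=\IP{\lambda+d_j\zeta}{\alpha^\vee}$ is an integer. Thus $\alpha\in Y_\lambda$.
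\end{proof}

We now deduce Theorem~\ref{thm:main}. In each case Lemma~\ref{lem:parity} tells us for which $j$ the weight $\lambda+d_j\zeta$ is integral.

\subsection{Simply laced case}
Let $\Delta$ be simply laced and $\lambda$ integral. The rank of an antichain is its size, so $m\le k$ by Proposition~\ref{prop:lower}. Every $\lambda+d_j\zeta$ is integral. So if $k\ge1$, Proposition~\ref{prop:upper}(2) gives $A_k\subseteq Y_\lambda$, whence $k\le m$. This proves (a).

\subsection{Non-simply laced cases: integral weights}
Let $\Delta$ be non-simply laced and $\lambda$ integral. Then $\lambda+d_j\zeta$ is integral exactly for odd $j$. An antichain of size $m$ contains at most one long root, so it has rank at least $2m-1$. Hence $k\ge2m-1$. Every antichain in $Y_\lambda$ has rank at most $2m$, so Proposition~\ref{prop:upper}(2) with $j=2m+1$ rules out $k\ge2m+1$.

If $k=2m$, then $m\le\frac r2<\frac{r+1}2$. If $k=2m-1$, then $k+1$ is even, so Proposition~\ref{prop:upper}(1) forces $k=r$, and $m=\frac{r+1}2$. This proves (b).

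\subsection{Half-integral case}
Let $\Delta$ be non-simply laced and $\lambda$ half-integral. Then $\lambda+\frac12\zeta$ is integral, and $\lambda+d_j\zeta$ is integral exactly for even $j$. A long root $\alpha$ of $\fp^+$ has $\IP{\lambda+\rho}{\alpha^\vee}\in\frac12+\Z$, so $Y_\lambda$ consists of short roots. The largest rank of an antichain in $Y_\lambda$ is therefore $2m$, and $k\ge2m$. Proposition~\ref{prop:upper}(2) with $j=2m+2$ rules out $k\ge2m+2$.

If $k=2m+1$, then $m<\frac r2$. If $k=2m$, then $k+1$ is odd, so Proposition~\ref{prop:upper}(1) forces $k=r$, and $m=\frac r2$. This proves (c).

\subsection{The remaining weights}
For all other $\lambda$, none of the weights $\lambda+d_j\zeta$ is integral. Then $k=r$ by Proposition~\ref{prop:upper}(1). This proves (d) and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:GK}}
In case (d) no root of $\fp^+$ is integral for $\lambda$, and both sides of the formula equal $\dim\fp^+$. Case (c) consists of two families.

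For $\mathfrak{sp}(2n,\R)$, the system $\Delta_\lambda$ has type $D_n$ and $\delta=n$. The orbit $\cO'_m$ consists of the skew-symmetric $n\times n$ matrices of rank $2m$ and has dimension $m(2n-2m-1)$. The orbit $\cO_k$ consists of the symmetric matrices of rank $k$ and has dimension $\frac12k(2n-k+1)$. Whether $k=2m+1$ or $k=2m=n$, we obtain
\[
\dim\cO_k=(2m+1)(n-m)=n+m(2n-2m-1).
\]

For $\mathfrak{so}(2,2n-1)$, we have $\Delta(\fp'^+)=\{\eps_1\}$, so $\delta=2n-2$ and $\dim\cO'_m=m\in\{0,1\}$. By (c), $k=m+1$. Since $\overline{\cO_1}$ is a quadric hypersurface in $\overline{\cO_2}=\C^{2n-1}$, we get $\dim\cO_k=2n-2+m$.\qed

\end{document}
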